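\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\bK}{\mathbf K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Exact and Efficient Inference on Cointegrating Trends and Cycles}
\author{Claude}
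\date{Autonomous unpublished manuscript}

\begin{abstract}
Persistent economic series often share a trend or a cycle. Efficient tests of the relation between them rely on a known configuration of unit roots, which the data cannot confirm. We construct a classical regression test for cointegrating coefficients, and for the gain and phase shift between cycles, that has exact finite-sample size in every Gaussian vector autoregression of a given order, whatever its roots and rank. Exactness has no asymptotic cost. When the series share unit roots, local-to-unity roots or a long cycle, the test attains the power of an oracle who knows all the dynamics. A version of the test is asymptotically valid, uniformly over all non-explosive systems, when the errors satisfy only a functional central limit theorem. Away from exact unit roots, the parameter tested is the spectral regression coefficient. We prove in the bivariate model that, to first order, no other extension of the cointegrating coefficient admits a test that is both valid and efficient.
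\end{abstract}
\maketitle

\section{Introduction}

This paper studies inference on the relation between persistent time series when nothing is known about their autoregressive roots. Kang and Marmer (2020) model long cycles by a pair of complex roots local to unity, and they name cointegration of such cycles and phase shifts between them as the next questions for their framework. Their results also show why these questions are hard. The data say little about the roots: one of their intervals for the length of the cycle in U.S.\ output runs from 23 to 264 quarters. A method for measuring co-movement should not depend on a quantity this uncertain.

The difficulty is already present for stochastic trends. The efficient procedures of Johansen (1991), Phillips (1991), Saikkonen (1991) and Stock and Watson (1993) assume a known number of exact unit roots. Even then, their finite-sample size depends on nuisance parameters (Johansen, 2002), and Wald intervals can have arbitrarily low coverage when error correction is weak (Dufour, 1997). Elliott (1998) showed that they can be badly oversized when the roots are only near unity. Existing remedies give something up. They use tests of stationarity or of low-frequency behavior (Wright, 2000; M\"uller and Watson, 2013), instruments that slow the rate of convergence (Phillips and Magdalinos, 2009), bounds and projections (Khalaf and Urga, 2014; Holberg and Ditlevsen, 2023; Hwang and Vald\'es, 2024), or numerically constructed, nearly optimal tests for a local-to-unity limit (Duffy and Simons, 2023). To our knowledge, no available test is both exact and efficient, even in the textbook Gaussian model with exact unit roots.

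Our first contribution is an exact test (Proposition \ref{p:exact}). We cut the sample into blocks and regress block averages on block averages and a few edge terms. In any Gaussian vector autoregression (VAR), this is a classical normal linear model. The usual $t$ and $F$ tests are therefore exact for stationary, unit, repeated, complex and explosive roots, with or without cointegration. They apply to cointegrating vectors, to individual coefficients, and to the phase shift between two cycles.

Our second contribution is to show that this test is efficient (Proposition \ref{p:eff}). When the series share a trend or a persistent cycle, its whole power function converges to that of an oracle who knows the roots and all the short-run dynamics. In the I(1) model this is the local power of Johansen's test.

The third contribution removes normality (Proposition \ref{p:fclt}). With smoothly weighted blocks, the test has correct asymptotic size uniformly over all non-explosive coefficient matrices, with no restriction on their magnitude or Jordan structure. The errors need only satisfy a functional central limit theorem (FCLT), so for trends and long cycles they may be serially correlated in an unknown way.

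Without exact unit roots, one has to say what the cointegrating coefficient means, a point stressed by Duffy and Simons (2023). We use the spectral regression coefficient, a standard object (Hannan, 1963; Phillips and Moon, 1999) that equals the cointegrating coefficient under exact cointegration. Our fourth contribution is that this choice is forced (Proposition \ref{p:unique}). Any test that is efficient at an exact unit root is valid at nearby roots for this parameter and for no other. In particular, the trade-off that Elliott found for the standard procedures holds for all procedures if one keeps his parameter, and it disappears for the spectral one.

The closest antecedent of our construction is the two-sided autoregression of Ogawara (1951) and Hannan (1955), known in spatial statistics as coding (Besag, 1974) and extended to nonstationary models by Dufour and Torr\`es (2000). It obtains an exact regression by conditioning on all but every $(p+1)$st observation of an autoregression of order $p$, so each such regression uses only a fraction of the dates. We show that whole blocks can replace single dates, and this is what recovers full efficiency. Regressions on a few low-frequency averages, with asymptotic $F$ distributions under exact unit roots, appear in Hwang and Sun (2018). Transferring Gaussian results through weak convergence follows M\"uller (2011) and M\"uller and Watson (2013); the new element here is uniformity over all non-explosive systems.

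Section \ref{s:model} defines the model and the parameter. Section \ref{s:exact} gives the test and Section \ref{s:eff} its power. Section \ref{s:fclt} treats general errors, and Section \ref{s:unique} the choice of parameter. Proofs not given in the text are in the Appendix.

\section{A model for common trends and cycles}\label{s:model}

Let $z_t=(y_t',x_t')'$ with $y_t\in\mathbb R^r$ and $x_t\in\mathbb R^k$, and let $L$ be the lag operator. The data satisfy
\begin{equation}\label{e:var}
A(L)z_t=Md_t+\varepsilon_t,\qquad A(L)=I-A_1L-\dots-A_pL^p,\qquad t=1,\dots,n.
\end{equation}
The initial values are nonrandom. The vector $d_t$ is known for all integers $t$, and the span $\cD$ of its components is invariant under $L$. This covers constants, polynomial trends, seasonal dummies and deterministic cycles. The order $p\ge1$ is a known upper bound, and the matrices $A_j$ and $M$ are unrestricted.

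\begin{assumption}\label{a:gauss}
The errors $\varepsilon_t$ are i.i.d.\ $N(0,\Sigma)$, with $\Sigma$ unknown and positive definite.
\end{assumption}

Define the two-sided lag polynomial
\[
K(L)=A(L^{-1})'\Sigma^{-1}A(L)=\begin{pmatrix}K_{yy}(L)&K_{yx}(L)\\K_{xy}(L)&K_{xx}(L)\end{pmatrix}.
\]
If $z_t$ is stationary with spectral density $f$, then $K(e^{-i\omega})=(2\pi f(\omega))^{-1}$, and the regression coefficient of $y$ on $x$ at frequency $\omega$ is $f_{yx}f_{xx}^{-1}=-K_{yy}^{-1}K_{yx}$. The last expression does not require stationarity. To select the frequencies of interest, fix a real scalar polynomial $D$ of degree $q\ge1$ with $D(0)=1$. We write $P\equiv P^*$ if $P-P^*$ is $D$ times a polynomial in $L$ and $L^{-1}$.

\begin{definition}
A \emph{spectral regression coefficient} is an $r\times k$ polynomial $\beta(L)$ of degree less than $q$ such that
\begin{equation}\label{e:beta}
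K_{yx}(L)+K_{yy}(L)\beta(L)\equiv0.
\end{equation}
\end{definition}

There is exactly one solution when $K_{yy}$ is nonsingular at the zeros of $D$. Our size results do not need this identification condition. If the VAR can be written in terms of $y_t-\beta(L)x_t$ and $D(L)x_t$, then $A(L)(\beta(L)',I)'\equiv0$, so \eqref{e:beta} holds. Exact cointegration is thus a special case. Three choices of $D$, each with an associated frequency $\omega$, are of main interest.
\begin{enumerate}[I.]
\item \emph{Trends}: $D=1-L$ and $\omega=0$. Here $\beta$ is a matrix. In the I(1) model with cointegrating vectors $(I,-\beta)$, it is the usual cointegrating coefficient.
\item \emph{Long cycles and I(2) series}: $D=(1-L)^2$ and $\omega=0$. For two series, write $\beta(L)=g\{1-\vartheta(1-L)\}$. For integer $\vartheta$ this is congruent to $gL^{\vartheta}$, so $g$ is the gain and $\vartheta$ is the delay of $y$ behind $x$.
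\item \emph{Cycles of a given period}: $D=1-2\cos(\omega)L+L^2$ with $0<\omega<\pi$, and $r=1$. The modulus and argument of $\beta(e^{-i\omega})$ give the gain and the phase shift.
\end{enumerate}

Let $F_1,\dots,F_J$ be the polynomials $L^j+L^{-j}$, $1\le j\le p$, if $r=1$, and the polynomials $L^{\pm j}$, $1\le j\le p$, if $r>1$. With $F_0=1$, we can write $K_{yy}=\sum_{j=0}^JC_jF_j$ for some matrices $C_j$. Given an $r\times k$ polynomial $\beta_0$ of degree less than $q$, we test
\[
H_0:\ \text{\eqref{e:beta} has a solution $\beta$ such that the rows of $\beta-\beta_0$ lie in $\cB$.}
\]
Here $\cB$ is a subspace of codimension $h\ge1$ in the space of $1\times k$ polynomials of degree less than $q$. We require throughout that each $F_j$ map $\cB$ into itself modulo $D$. This is true for $\cB=\{0\}$. It is true for every $\cB$ in Case I, and in Cases II and III with $r=1$, because there each $F_j$ is congruent to a constant. For two series, a hypothesis on the delay, or on the phase modulo $\pi$, takes $\beta_0=0$ and a one-dimensional $\cB$.

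\section{Exact inference}\label{s:exact}

We reduce the data to $m$ weighted averages. The weights are the columns of a matrix $V$, regarded as sequences that vanish outside $1,\dots,n$.

\begin{definition}\label{d:design}
A real $n\times m$ matrix $V$ is a \emph{design} if:
\begin{enumerate}[(a)]
\item $V'V=I_m$, and the first and last $p+q$ rows of $V$ are zero;
\item $V'(L^j+L^{-j})V$ is a multiple of $I_m$ for $1\le j\le2p$, and $V'F_jV=c_jI_m$ for some scalars $c_j$, $0\le j\le J$;
\item the columns of the matrices $L^{-j}V$, $-p\le j<p+q$, are jointly linearly independent.
\end{enumerate}
\end{definition}

A \emph{window} is a nonzero real vector $\phi$ whose first and last $p+q$ entries are zero. It is \emph{flat} if its other entries equal one. We use the following \emph{block designs}.

For $\omega=0$, split the dates into $m$ consecutive cells of length $b$ or $b+1$, where $b=\lfloor n/m\rfloor$. Place the same window of length $b$, normalized, at the start of each cell. Each cell gives one column.

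For $0<\omega<\pi$ and $r=1$, use $m/2$ cells of length $b$ or $b+1$, where $b=\lfloor2n/m\rfloor$. Fix an integer $s>2/\sin\omega$. Choose $a\in\{\lfloor b/s\rfloor-1,\lfloor b/s\rfloor\}$ with $|\sin(a\omega)|\ge\frac12\sin\omega$, which the formula for the sine of a difference shows is possible. With a window of length $a$, put
\begin{gather*}
\sigma=\frac1s\sum_{l=0}^{s-1}e^{2ia\omega l},\qquad \tau=\frac{\sigma}{1+\sqrt{1-|\sigma|^2}},\qquad \rho_l=e^{ia\omega l}-\tau e^{-ia\omega l},\\
U_{la+t}=\rho_l\,\phi_t\,e^{i\omega t}\qquad(0\le l<s,\ 1\le t\le a).
\end{gather*}
Each cell gives two columns, the normalized copies of $\re U$ and $\im U$.

For a partition $\mathcal I$ of the dates into intervals, let $\cS(\mathcal I)$ be the space of sequences of the form $\re(ce^{i\omega t})$ with $c\in\mathbb C$ constant on each interval. When $\mathcal I$ is the partition into cells, let $\epsilon(V)$ be the supremum of $\dist(g,\spn V)/\|g\|$ over nonzero $g\in\cS(\mathcal I)$. Norms are Euclidean, or Frobenius for matrices.

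\begin{lemma}\label{l:design}
Block designs satisfy Definition \ref{d:design}. Moreover, $\epsilon(V)\to0$ if the length of the window tends to infinity, the average of $(\phi_t-1)^2$ tends to zero and, when $\omega>0$, $s\to\infty$.
\end{lemma}

For a vector series $v_t$, let $[v]$ be the matrix whose $i$th row is $\sum_tV_{ti}v_t'$, and put $W_j(v)=[(F_j-c_j)v]$. Let $u_t=y_t-\beta_0(L)x_t$. Regress $[u]$ by least squares on
\begin{equation}\label{e:reg}
W_j(u)\ (1\le j\le J),\qquad [L^jDx]\ (-p\le j<p),\qquad [d],\qquad [L^jx]\ (0\le j<q),
\end{equation}
dropping redundant columns of $[d]$. Let $E_1$ be the matrix of residual sums of squares and products. Let $E_0$ be the same matrix when the last group in \eqref{e:reg} is replaced by $[B(L)x]$, with $B$ running over a basis of $\cB$. Define
\[
T=\nu\tr\{E_1^{-1}(E_0-E_1)\},\qquad \nu=m-Jr-(2p+q)k-\operatorname{rank}[d].
\]
We always take $m$ large enough that $\nu\ge r$.

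\begin{proposition}\label{p:exact}
Suppose that \eqref{e:var} and Assumption \ref{a:gauss} hold, and that $V$ is a design. Under $H_0$, for all values of $A_1,\dots,A_p$, $M$, $\Sigma$ and the initial conditions, $T$ is distributed as $\nu\tr(\mathcal W_\nu^{-1}\mathcal W_h)$, where $\mathcal W_\nu$ and $\mathcal W_h$ are independent $r\times r$ standard Wishart matrices with $\nu$ and $h$ degrees of freedom. In particular, $T/h\sim F_{h,\nu}$ when $r=1$.
\end{proposition}

\begin{proof}
Stack the model as $\mathbf Az=\varepsilon+\text{constant}$, with $\mathbf A$ unit lower triangular, and put $\xi=\mathbf A'(I_n\otimes\Sigma^{-1})\varepsilon$. Then
\begin{equation}\label{e:cov}
\Cov(\xi,z)=I .
\end{equation}
For $t\le n-p$ we have $\xi_t=A(L^{-1})'\Sigma^{-1}\varepsilon_t$. Since $\cD$ is shift invariant, the $y$-rows of this identity read
\begin{equation}\label{e:two}
K_{yy}(L)y_t+K_{yx}(L)x_t=\widetilde Md_t+\xi_{y,t}
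\end{equation}
for some matrix $\widetilde M$. Let $\eta=[\xi_y]$. By \eqref{e:cov}, $\eta$ is uncorrelated with $x_1,\dots,x_n$, and the covariance between row $i$ of $[F_jy]$ and row $i'$ of $\eta$ is $(V'F_jV)_{ii'}I_r=c_j1\{i=i'\}I_r$. Hence $\eta$ is uncorrelated with every $W_j(y)$. By normality, it is independent of $x$ and all the regressors \eqref{e:reg} jointly. The same covariances and \eqref{e:two} show that the rows of $\eta$ are i.i.d.\ $N(0,Q)$, where $Q=\sum_{j=0}^Jc_jC_j$. The matrix $Q$ is positive definite because $\xi$ is nondegenerate.

The polynomials $L^j$ ($0\le j<q$) and $L^jD$ ($-p\le j<p$) form a basis of the polynomials with powers $-p,\dots,p+q-1$. Expand $K_{yx}+K_{yy}\beta_0=P_0+RD$ in this basis, with $P_0$ of degree less than $q$. Then \eqref{e:two} gives
\begin{equation}\label{e:clm}
[u]\,Q=-\sum_{j=1}^JW_j(u)C_j'-[RDx]+[d]\widetilde M'-[P_0x]+\eta .
\end{equation}
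After multiplication by $Q^{-1}$, this is a normal linear model with regressors \eqref{e:reg} and errors independent of them. Under $H_0$ we have $P_0\equiv-K_{yy}(\beta-\beta_0)$, so the rows of $P_0$ lie in $\cB$ and the restricted model is correct.

It remains to check ranks. The random regressors are a nonsingular transformation of $W_j(y)$, $1\le j\le J$, and $[L^jx]$, $-p\le j<p+q$. By Definition \ref{d:design}(c), the entries of these matrices are linearly independent forms in $z$, so they have a joint density. The regressor matrix therefore has full rank almost surely, and the classical distribution theory applies conditionally on it.
\end{proof}

The \emph{block test} uses a block design and rejects when $T$ exceeds the $1-\alpha$ quantile of this distribution. Inverting it gives confidence sets with coverage exactly $1-\alpha$.

For example, take Case I with two series, $p=1$, an intercept and a flat window. If a block runs from $t_0$ to $t_1$ and $\bar u$ is the average of $u_t$ over it, then the corresponding entry of $W_1(u)$ is proportional to
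\[
u_{t_0-1}-u_{t_0}+u_{t_1+1}-u_{t_1}+2\bar u .
\]
Regress $\bar u$ on this term, a constant, and the block averages of $\Delta x_t$, $\Delta x_{t+1}$ and $x_t$. Under $H_0$, the $t$-ratio of the last coefficient has Student's distribution with $m-5$ degrees of freedom.

\section{Asymptotic efficiency}\label{s:eff}

We now let the VAR coefficients vary with $n$, keeping $p$, $D$ and all dimensions fixed. We take zero initial values and $M=0$. This covers additive deterministic terms, since $T$ is unchanged when elements of $\cD$ are added to the data. Let $\beta=\beta_n$ solve \eqref{e:beta}, and put $e_t=y_t-\beta(L)x_t$. Let $\cT\subset\mathbb R^n$ be spanned by the components of $x_t,\dots,x_{t-q+1}$ and $d_t$. Define $\gamma_n(b)$ as the supremum of $\dist(g,\cS(\mathcal I))/\|g\|$ over nonzero $g\in\cT$ and partitions $\mathcal I$ into intervals of length at most $b$.

\begin{assumption}\label{a:coint}
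(a) The covariance matrix of the stacked series $w_t=(e_t',D(L)x_t')'$, $1\le t\le n$, has eigenvalues in $[\kappa^{-1},\kappa]$ for a constant $\kappa$. (b) $\gamma_n(b_n)\to_p0$ whenever $b_n=o(n)$.
\end{assumption}

Part (a) says that $e_t$ and $D(L)x_t$ have short memory. Part (b) says that $x_t$ is dominated by a slowly changing level or oscillation. The next lemma verifies both in the standard models. Its first case, with $C=0$, is Johansen's I(1) model, and its second case contains the long cycles of Kang and Marmer (2020).

\begin{lemma}\label{l:ex}
Suppose that $y_t-\beta^*(L)x_t$ and $D_n(L)x_t$ jointly follow a fixed stable Gaussian VAR, where $\beta^*$ has degree less than $q$. Assumption \ref{a:coint} holds in each of the following cases, for any real matrix $C$ and complex number $c$:
\begin{enumerate}[I.]
\item $D_n=I-(I+C/n)L$;
\item $k=1$ and $D_n=(1-e^{c/n}L)(1-e^{\bar c/n}L)$;
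\item $r=k=1$ and $D_n=(1-e^{i\omega+c/n}L)(1-e^{-i\omega+\bar c/n}L)$.
\end{enumerate}
In Cases I and II, $d_t$ may be absent, a constant, or a constant and a linear trend. In Case III it is absent.
\end{lemma}

Our benchmark is an oracle who knows the joint law of $(e,x)$ and fits $y_t=\beta(L)x_t+\mu d_t+e_t$ with only $\beta$ and $\mu$ unknown. Given $x$, this is a Gaussian regression whose errors have known mean and known precision matrix $\bK=\Var(y\mid x)^{-1}$. Write $\|g\|_\bK^2=g'\bK g$, and let $\cN\subset\cT$ be spanned by $\cD$ and the series $B(L)x_t$, $B\in\cB$. Given $x$, the oracle's likelihood ratio statistic for $H_0$ is noncentral $\chi^2_{rh}$ with noncentrality
\begin{equation}\label{e:lambda}
\lambda=\min_{g\in\cN^r}\|(\beta-\beta_0)(L)x-g\|_\bK^2 .
\end{equation}
Its power is $E\,\Pi(\lambda)$, where $\Pi$ is the power function of the level-$\alpha$ $\chi^2_{rh}$ test.

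\begin{proposition}\label{p:eff}
Suppose that Assumptions \ref{a:gauss} and \ref{a:coint} hold. For block designs with $m\to\infty$ and $\epsilon(V)\to0$,
\[
\sup_{\beta_0}\big|P(\text{the block test rejects})-E\,\Pi(\lambda)\big|\to0 .
\]
\end{proposition}

For $\omega=0$ and flat windows, the only requirement is that $m\to\infty$ and $m/n\to0$. In the bivariate I(1) model without deterministic terms, $\lambda=(\beta-\beta_0)^2K_{yy}(1)\sum x_t^2\,(1+o_p(1))$, which gives the familiar local power of Johansen's test. For two series sharing a long cycle with nonzero gain, the test detects errors of order $n^{-2}$ in the gain and of order $n^{-1}$ in the delay. Thus the delay between two long cycles can be measured precisely, although their length as a fraction of the sample cannot be estimated consistently. When Assumption \ref{a:coint} fails, as it does for a fixed stationary VAR, the test remains exact but we make no claim of efficiency.

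\section{Extension to non-Gaussian and dependent errors}\label{s:fclt}

We replace Assumption \ref{a:gauss} by the following condition, and define $K$ with the matrix $\Sigma$ that appears in it.

\begin{assumption}[FCLT]\label{a:fclt}
For some positive definite $\Sigma$, the process $n^{-1/2}\sum_{t\le nu}e^{i\omega t}\varepsilon_t$, $u\in[0,1]$, has the same weak limit as it does for i.i.d.\ $N(0,\Sigma)$ errors.
\end{assumption}

This holds at every $\omega$ for i.i.d.\ errors with mean zero and variance $\Sigma$. For $\omega=0$ it is the usual FCLT, with $\Sigma$ the long-run variance, so it allows serial correlation and conditional heteroskedasticity.

A \emph{fixed smooth design} is a block design in which $m$ and $s$ do not depend on $n$, and the window of length $a$ (or $b$) has entries $\phi(t/a)$ (or $\phi(t/b)$) for a fixed nonzero $C^\infty$ function $\phi$ with compact support in $(0,1)$. Fix $c_*\ge0$. Let $\Theta_n$ contain all coefficients, initial values and $\beta_0$ for which $\det A(L)=\prod_j(1-\zeta_jL)$ with every $|\zeta_j|\le1+c_*/n$.

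\begin{proposition}\label{p:fclt}
Suppose that Assumption \ref{a:fclt} holds, and let $P^G$ refer to the same model with i.i.d.\ $N(0,\Sigma)$ errors. For a fixed smooth design,
\[
\sup_{\Theta_n}\big|P(\text{the block test rejects})-P^G(\text{the block test rejects})\big|\to0 .
\]
\end{proposition}

\begin{corollary}\label{c:fclt}
Suppose that Assumption \ref{a:fclt} holds.
\begin{enumerate}[(a)]
\item For a fixed smooth design, the rejection probability converges to $\alpha$ uniformly over the part of $\Theta_n$ where $H_0$ holds.
\item Consider a sequence of models in $\Theta_n$ whose Gaussian counterpart satisfies the conditions of Section \ref{s:eff}. For every $\delta>0$ there is a fixed smooth design for which
\[
\limsup_n\sup_{\beta_0}\big|P(\text{the block test rejects})-E^G\,\Pi(\lambda)\big|\le\delta .
\]
\end{enumerate}
\end{corollary}

\section{Uniqueness of the parameter}\label{s:unique}

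Other extensions of the cointegrating coefficient to near-unit roots are possible. We now show that none of them admits efficient inference unless it agrees with \eqref{e:beta} up to $o(1/n)$.

Take Case I of Lemma \ref{l:ex} with $r=k=1$, $C=0$ and no deterministic terms. Let $P_{n,\delta}$ be the law of the data when $\beta^*=\beta_0+\delta/n$, and let $\psi_n^*$ be the oracle's test of $\beta=\beta_0$. Call a sequence of tests $\psi_n$ \emph{efficient at the unit root} if
\[
\limsup_nE_{n,0}\,\psi_n\le\alpha\qquad\text{and}\qquad\liminf_nE_{n,\delta}(\psi_n-\psi_n^*)\ge0\quad\text{for all }\delta\in\mathbb R .
\]

\begin{proposition}\label{p:unique}
Let $0<\alpha\le0.3$, and let $\psi_n$ be efficient at the unit root. Let $P_n'$ be Gaussian VAR($p$) laws, contiguous to $P_{n,0}$, that satisfy Assumption \ref{a:coint}(a) with spectral regression coefficients $\beta_n$. Then
\[
\limsup_nE_n'\psi_n\le\alpha\qquad\text{if and only if}\qquad n(\beta_n-\beta_0)\to0 .
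\]
\end{proposition}

Consider the model of Elliott (1998): $y_t=\beta^*x_t+e_t^*$ and $x_t=(1+c/n)x_{t-1}+v_t$, with i.i.d.\ Gaussian $(e_t^*,v_t)$. These laws are well known to be contiguous to the one with $c=0$, and \eqref{e:beta} gives
\[
\beta_n=\beta^*-\frac cn\,\frac{\Cov(e^*_t,v_t)}{\Var(v_t)} .
\]
If the shocks are correlated, every test of $\beta^*=\beta_0$ that is efficient at $c=0$ therefore over-rejects at every $c\ne0$. A researcher who needs $\beta^*$ itself, which is the parameter of Duffy and Simons (2023) in this model, must accept a loss of power. For $\beta_n$, the block test is exact and efficient at every $c$.

\appendix
\section{Proofs of the main results}

\begin{proof}[Proof of Lemma \ref{l:design}]
Different copies of the window are separated by at least $2(p+q)$ zeros. They therefore do not interact in the products of Definition \ref{d:design}(b), and their shifts in (c) have disjoint supports. For $\omega=0$, (a) and (b) follow because all cells carry the same window. Part (c) follows because the convolution of two nonzero finite sequences is nonzero.

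For $\omega>0$ we have $|\tau|\le|\sigma|\le2/(s\sin\omega)<1$ and
\[
s^{-1}\textstyle\sum_l\rho_l^2=\sigma-2\tau+\tau^2\bar\sigma=0 .
\]
Let $\tilde\phi_t=\phi_te^{i\omega t}$ and $S=L^j+L^{-j}$ with $0\le j\le2p$. With no complex conjugation, $U'SU=(\sum_l\rho_l^2)\tilde\phi'S\tilde\phi=0$. Its real part says that $\re U$ and $\im U$ give the form $S$ the same value, and its imaginary part says that they are $S$-orthogonal. This proves (a) and (b). The vectors $(\rho_l)$ and $(\bar\rho_l)$ are nonzero and orthogonal. Hence $\theta_1(L)U+\theta_2(L)\bar U=0$, for shifts in the range of (c), forces $\theta_1(L)\tilde\phi=0$ and $\theta_2(L)\overline{\tilde\phi}=0$. So $\theta_1=\theta_2=0$, which proves (c).

For $\omega=0$, the last claim holds because on each cell the squared distance between the window and the constant 1 is $o(b)$. For $\omega>0$, we have $\tau\to0$, and at most $2s+1=o(b)$ dates of a cell lie beyond the range of $U$. Thus $\sum_t|U_t-e^{i\omega t}|^2=o(b)$ over a cell, whereas $\sum_t\{\re(ce^{i\omega t})\}^2=|c|^2(b/2+O(1))$.
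\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ex}]
Put $e^*_t=y_t-\beta^*(L)x_t$ and $v_t=D_n(L)x_t$. The stacked covariance matrix of $(e^*,v)$ has eigenvalues bounded above and away from zero, since a stable filter and its inverse have summable coefficients.

Call a polynomial of bounded degree \emph{small} if it has the form $O(n^{-1})$ in Cases I and III, or $O(n^{-2})+O(n^{-1})(1-L)$ in Case II, where $O(\cdot)$ stands for a polynomial with coefficients of that order. Then $D_n-D$ is small. Smallness is preserved under multiplication by a fixed polynomial and under reduction modulo $D$. If $K^*$ is the analogue of $K$ for $(e^*,v)$, equation \eqref{e:beta} becomes
\[
K^*_{ee}(\beta-\beta^*)+K^*_{ev}(D_n-D)\equiv0 .
\]
Since $K^*_{ee}$ is positive definite on the unit circle, it is invertible modulo $D$, so $\beta-\beta^*$ is small.

In Cases I and III, the first $n$ coefficients of $D^{-1}$ and $D_n^{-1}$ are bounded. In Case II they are $O(n)$, and they become bounded after multiplication by $1-L$. Hence, for small $S$, the first $n$ coefficients of $SD^{-1}$ and $SD_n^{-1}$ are $O(1/n)$, and these filters have bounded operator norms on samples of length $n$. Now
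\[
e=e^*-(\beta-\beta^*)D_n^{-1}v,\qquad Dx=v-(D_n-D)D_n^{-1}v,\qquad v=Dx+(D_n-D)D^{-1}Dx .
\]
So the map from $(e^*,v)$ to $w$ and its inverse are bounded. This proves (a).

For (b), apply the FCLT for $v_t$ and summation by parts. In Case I, $n^{-1/2}x_{\lfloor nu\rfloor}$ converges weakly to an Ornstein--Uhlenbeck process with nonsingular diffusion matrix. In Case II, $(n^{-3/2}x_{\lfloor nu\rfloor},n^{-1/2}\Delta x_{\lfloor nu\rfloor})$ converges weakly to a $C^1$ process and its derivative, and the derivative has positive quadratic variation (compare Kang and Marmer, 2020, Propositions 3.1 and 3.2). In both cases the limits are continuous, and together with $1$ and $u$ they are almost surely linearly independent. So $\cT$ has a rescaled basis whose Gram matrix has a nonsingular limit and whose oscillation over intervals of length $o(n)$ tends to zero. This gives (b).

In Case III, partial fractions give $x_t=\sqrt n\re\{e^{i\omega t}X_n(t/n)\}$, where $X_n$ converges weakly to a nondegenerate complex Ornstein--Uhlenbeck process $X$. For a real unit vector $(a_0,a_1)$, the number $c'=a_0+a_1e^{-i\omega}$ is bounded away from zero. Uniformly in $t$,
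\[
n^{-1/2}(a_0x_t+a_1x_{t-1})=\re\{c'e^{i\omega t}X_n(t/n)\}+o_p(1),
\]
and the mean square of this sequence converges weakly to $\frac12|c'|^2\int_0^1|X|^2>0$. Continuity of $X$ gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:eff}]
All $o_p(1)$ terms below are uniform in $\beta_0$. We write $P_Z$ for the orthogonal projection on the span of $Z$, $M_Z=I-P_Z$, and $[\cT]=\{[g]:g\in\cT\}$. Let $W(\cdot)$ collect the $W_j(\cdot)$, and let $N_x$ collect the $[L^jDx]$, $-p\le j<p$.

We use three facts. First, $\bK^{-1}=\Var(e\mid Dx)$, so the eigenvalues of $\bK$ lie in $[\kappa^{-1},\kappa]$. Second, $\bK=\Var(\xi_y)$ acts as $K_{yy}(L)$ at the dates where $V$ is nonzero. With $\mathbf V=V\otimes I_r$ we have $\mathbf V'\bK\mathbf V=I_m\otimes Q$, so the eigenvalues of $Q$ also lie in $[\kappa^{-1},\kappa]$. Third, by the basis used for \eqref{e:clm} and the conditions on $\cB$ and $\cD$,
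\begin{equation}\label{e:inv}
[F_jg]\in\spn N_x+[\cT]\ \text{ for }g\in\cT,\qquad [F_jg]\in\spn N_x+[\cN]\ \text{ for }g\in\cN .
\end{equation}

\emph{Step 1: the nuisance regressors are well conditioned.} The span of $(W(e),N_x)$ consists of the vectors $[\theta(L)w]$, where $\theta$ ranges over a space of row polynomials of fixed dimension with powers between $-p$ and $p$. For a column $v$ of $V$, put $|\theta|^2=\sum_l\|\theta_l(L^{-1})v\|^2$, the sum running over the entries of $\theta$. By Definition \ref{d:design}(b), this norm does not depend on $v$, and the map $w\mapsto[\theta(L)w]$ is $|\theta|$ times a matrix with orthonormal rows. Hence
\begin{equation}\label{e:theta}
\kappa^{-1}|\theta|^2I_m\le\Var[\theta(L)w]\le\kappa|\theta|^2I_m,\qquad \|[\theta(L)g]\|\le|\theta|\,\|g\|\ \text{ for any series }g.
\end{equation}
The parts of $\theta$ acting on $e$ and on $Dx$ are orthogonal in this norm. Let the columns of $N$ correspond to an orthonormal basis of the $\theta$'s. Then $E\,N'N\ge(m/\kappa)I$, and each entry of $N'N$ is a Gaussian bilinear form with variance at most $2\kappa^2m$. So, with probability tending to one,
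\begin{equation}\label{e:gram}
N'N\ge\frac m{2\kappa}I .
\end{equation}

\emph{Step 2: they are nearly orthogonal to the signal.} Let $b'=\lceil n/\sqrt m\rceil$. Partition $\{p+1,\dots,n-p\}$ into at most $\sqrt m+1$ intervals of length at most $b'$, and let $\cS$ be the corresponding space of piecewise sinusoids. Then $[\cS]$ is nonrandom and has dimension $O(\sqrt m)$. By \eqref{e:theta}, $E\|P_{[\cS]}N\|^2=O(\sqrt m)$, so \eqref{e:gram} gives $\|P_NP_{[\cS]}\|=o_p(1)$. For $g\in\cT$ and $|j|\le p$, the restriction of $L^jg$ to these dates is within $\gamma_n(b')\|g\|$ of $\cS$, as one sees by shifting the partition. The cells also have length at most $b'$ for large $m$, so $\dist(g,\spn V)\le\{\gamma_n(b')+\epsilon(V)\}\|g\|$. Therefore, uniformly over $g\in\cT$ and $|j|\le p$,
\begin{equation}\label{e:orth}
\|P_N[L^jg]\|\le o_p(1)\|g\|,\qquad \dist(g,\spn V)\le o_p(1)\|g\| .
\end{equation}
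In particular $\|[g]\|=(1+o_p(1))\|g\|$, and the cosine of the angle between $\spn N$ and $[\cT]$ is $o_p(1)$.

\emph{Step 3: averaging loses no information.} For $g\in\cT^r$ put $H(g)=[K_{yy}(L)g]Q^{-1/2}$. Then
\[
\|H(g)\|^2=g'\bK\mathbf V(\mathbf V'\bK\mathbf V)^{-1}\mathbf V'\bK g=\|g\|_\bK^2-\min_{g^*\in\spn\mathbf V}\|g-g^*\|_\bK^2 .
\]
With \eqref{e:orth}, this gives $\|M_NH(g)\|=(1+o_p(1))\|g\|_\bK$ uniformly on $\cT^r$. By \eqref{e:inv}, $M_NH$ maps $\cN^r$ into $(M_N[\cN])^r$. With probability tending to one it is injective, and it is then onto by a count of dimensions. Let $f=(\beta-\beta_0)(L)x-g_0$, where $g_0$ attains the minimum in \eqref{e:lambda}, so that $\|f\|_\bK^2=\lambda$. It follows that
\begin{equation}\label{e:iso}
\|M_{(N,[\cN])}H(f)\|=\min_{g\in\cN^r}\|M_NH(f-g)\|=(1+o_p(1))\sqrt\lambda .
\end{equation}

\emph{Step 4: the noncentrality of the block test.} We have $u=e+f+g_0$. By \eqref{e:inv}, the restricted regressors span the same space as $Z=(W(e+f),N_x,[\cN])$. In \eqref{e:clm} we have $P_0\equiv-K_{yy}(\beta-\beta_0)$. Using \eqref{e:inv} again, the trace of the noncentrality matrix of that regression is $\lambda_V=\|X\|^2$, where $X=M_ZH(f)$. Clearly $\lambda_V\le\|H(f)\|^2\le\lambda$.

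For a lower bound, write
\[
X=H(f)-[\theta(L)(e+f)]-Y .
\]
Here $\theta$ is an $r\times r$ polynomial whose rows are of the type in Step 1, and the columns of $Y$ lie in $\spn N_x+[\cN]$. Let $|\theta|^2$ be the sum of the squared norms of its rows. By \eqref{e:inv}, $X$ equals $-[\theta(L)e]$, plus a matrix with columns in $\spn N_x$, plus a matrix with columns in $[\cT]$. So \eqref{e:gram} and Step 2 give $\|X\|\ge\frac12\sqrt{m/(2\kappa)}\,|\theta|$ on an event whose probability tends to one and which does not depend on $\beta_0$. On the other hand, \eqref{e:iso} and \eqref{e:theta} give $\|X\|\ge(1+o_p(1))\sqrt\lambda-|\theta|\sqrt{\kappa\lambda}$. Eliminating $|\theta|$,
\begin{equation}\label{e:nc}
\frac{(1+o_p(1))\sqrt\lambda}{1+3\kappa\sqrt{\lambda/m}}\le\sqrt{\lambda_V}\le\sqrt\lambda .
\end{equation}

\emph{Step 5: power.} The unrestricted regression is correct for every $\beta_0$. Hence $Q^{1/2}E_1Q^{1/2}$ is standard Wishart with $\nu\to\infty$ degrees of freedom. Given $x$ and the regressors, $T$ is thus $1+o_p(1)$ times a noncentral $\chi^2_{rh}$ variable with noncentrality $\lambda_V$, and its critical value converges to that of the $\chi^2_{rh}$ test. The rejection probability is therefore $E\,\Pi(\lambda_V)+o(1)$, uniformly in $\beta_0$. Since $\Pi$ is continuous and increases to one, \eqref{e:nc} implies that $\sup_{\beta_0}|\Pi(\lambda_V)-\Pi(\lambda)|\to_p0$.
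\end{proof}

The proof of Proposition \ref{p:fclt} needs a lemma showing that smooth weights remain smooth under any non-explosive filter. Let $\nabla=L^{-1}-1$. Consider complex sequences $g_n=(g_{n,t})_{t\ge1}$ that vanish for $t>n$, and $C^\infty$ functions $g$ on $[0,\infty)$ that vanish on $[1,\infty)$. We say that $g_n\to g$ \emph{smoothly} if $\sup_t|(n\nabla)^jg_{n,t}-g^{(j)}(t/n)|\to0$ for every $j\ge0$.

\begin{lemma}\label{l:smooth}
Suppose that $g_n\to g\ne0$ smoothly and $|\zeta_n|\le1+c_*/n$. Let $f_{n,t}=\sum_{j\ge0}\zeta_n^jg_{n,t+j}$. Then, along a subsequence, suitable scalar multiples of $f_n$ converge smoothly to a nonzero limit.
\end{lemma}

\begin{proof}
The filter commutes with $\nabla$, so it suffices to prove uniform convergence and apply the same argument to $(n\nabla)^jg_n$. Along a subsequence, either $n(\zeta_n-1)\to c\in\mathbb C$ or $n|\zeta_n-1|\to\infty$.

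In the first case, Riemann sums give $f_n/n\to f$, where $f(u)=\int_0^\infty e^{cv}g(u+v)\,dv$. This limit is nonzero because $f'+cf=-g$.

In the second case, apply the identity $(1-\zeta_n)f_n=g_n+\zeta_n\nabla f_n$ twice to obtain
\[
(1-\zeta_n)f_n=g_n+\frac{\zeta_n}{1-\zeta_n}\big(\nabla g_n+\zeta_n\nabla^2f_n\big).
\]
We have $\nabla g_n=O(1/n)$ and $\sup|\nabla^2f_n|\le ne^{c_*}\sup|\nabla^2g_n|=O(1/n)$. Hence $(1-\zeta_n)f_n\to g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fclt}]
Take any sequence of parameters in $\Theta_n$. We may pass to subsequences freely. The statistic is a function of the vector $G$ of entries of $[L^jz]$, $-p\le j<p+q$, which has fixed dimension. Write $G=\mu_n+\Gamma_n^{1/2}Z_n$, where $\mu_n$ and $\Gamma_n$ are its mean and covariance under $P^G$. The matrix $\Gamma_n$ is nonsingular by Definition \ref{d:design}(c), and $Z_n$ is linear in the errors.

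\emph{Step 1: $Z_n\Rightarrow N(0,I)$ under $P$.} Fix a linear combination of $Z_n$ with a unit coefficient vector. Up to a constant, it equals $\sum_tv_t'z_t$, where the components of $v$ are combinations of shifts of the columns of $V$. In terms of the errors it is $\sum_{t=1}^nf_t'\varepsilon_t$, where
\[
f=\prod_j(1-\zeta_jL^{-1})^{-1}g,\qquad g=\{\operatorname{adj}A(L^{-1})\}'v .
\]
Each component of $g$ is again a combination of shifts of the columns of $V$, by at most some fixed $J_*$ periods. It can therefore be written as $\re(e^{i\omega t}\tilde g_t)$, where $\tilde g$ is a combination of the sequences $L^{J_*}(n\nabla)^j\phi^{[l]}$, $0\le j\le2J_*$, and $\phi^{[l]}$ runs over the finitely many copies of the window. For $\omega=0$ we take $\tilde g$ real.

These sequences converge smoothly to derivatives of rescaled translates of $\phi$ with disjoint supports. The limits are linearly independent, because a nonzero function with compact support solves no nontrivial linear differential equation with constant coefficients. So if $\tilde g\ne0$ and we scale its coefficient vector to length one, it converges smoothly to a nonzero limit along a subsequence.

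The corresponding component of $f$ is $\re(e^{i\omega t}\tilde f_t)$, where $\tilde f=\prod_j(1-\zeta_je^{i\omega}L^{-1})^{-1}\tilde g$. Apply Lemma \ref{l:smooth} once for each of the at most $p(r+k)$ factors. Then collect the components in a vector, again denoted $\tilde f$, and divide by the largest modulus $\varkappa_n$ among their scale factors. Along a subsequence, $\tilde f/\varkappa_n$ converges smoothly to a nonzero vector function $f_\infty$, which is real if $\omega=0$.

Let $S_n$ be the process in Assumption \ref{a:fclt} and $S$ its limit. Summation by parts gives
\[
\frac1{\varkappa_n\sqrt n}\sum_{t=1}^nf_t'\varepsilon_t=-\re\sum_{t=1}^n\frac{\nabla\tilde f_t'}{\varkappa_n}S_n(t/n)\ \Rightarrow\ \re\int_0^1f_\infty(u)'\,dS(u)
\]
under both $P$ and $P^G$. The limit is a nondegenerate centered normal variable, since $S$ is a Brownian motion with nonsingular variance, real for $\omega=0$ and circular complex for $\omega>0$. Under $P^G$ the unscaled sum is exactly $N(0,1)$, so $\varkappa_n\sqrt n$ converges to the reciprocal of the standard deviation of the limit. The unscaled sum therefore converges to $N(0,1)$ under $P$. The Cram\'er--Wold device completes the step.

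\emph{Step 2: rejection probabilities.} Let $Z\sim N(0,I)$, and let $R_n$ be nonzero polynomials of bounded degree. Scale their coefficient vectors to length one. Along a subsequence $R_n\to R\ne0$, and $R(Z)\ne0$ almost surely. Both $R_n(Z_n)$ and $R_n(Z)$ converge weakly to $R(Z)$. Hence
\begin{equation}\label{e:poly}
P\{R_n(Z_n)=0\}\to0,\qquad P\{R_n(Z_n)>0\}-P\{R_n(Z)>0\}\to0 .
\end{equation}
The Gram determinant of $[u]$ and the regressors \eqref{e:reg} is a polynomial of bounded degree in $Z_n$. It is not identically zero, by the proof of Proposition \ref{p:exact}. So $T$ is well defined with probability tending to one. Where it is defined, clearing the positive determinants in its denominators expresses rejection as $R_n(Z_n)>0$ for a polynomial $R_n$ of bounded degree. The result follows from \eqref{e:poly}; the case $R_n=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:fclt}]
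Part (a) follows from Propositions \ref{p:exact} and \ref{p:fclt}. In part (b), Proposition \ref{p:fclt} lets us assume Gaussian errors. Take fixed smooth designs indexed by $j$, with $m_j\to\infty$, $s_j\to\infty$ and $\phi_j\to1$ in $L^2(0,1)$. If the claim failed for every $j$, we could choose sample sizes $n_j$ at which the $j$th design has a gap exceeding $\delta$. By Lemma \ref{l:design}, we can let $n_j$ grow fast enough that $\epsilon(V)\to0$ along this sequence. This contradicts Proposition \ref{p:eff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:unique}]
We first show that $\psi_n-\psi_n^*\to0$ in $P_{n,0}$-probability. Let $I_n=n^{-2}\|x\|_\bK^2$. The likelihood ratio of $P_{n,\delta}$ to $P_{n,0}$ is $\exp(\delta\sqrt{I_n}Z_n-\delta^2I_n/2)$, where under $P_{n,0}$ the standardized score $Z_n$ is $N(0,1)$ and independent of $I_n$. Also $\psi_n^*=1\{|Z_n|>z\}$, where $z>1$ because $\alpha\le0.3$. The variables $I_n$ have bounded means and are bounded away from zero in probability.

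Along a subsequence, $(\psi_n,Z_n,I_n)\Rightarrow(\psi,Z,I)$ under $P_{n,0}$, with $I>0$ and $EI<\infty$. The likelihood ratios are uniformly integrable, since their limit $\Lambda_\delta=\exp(\delta\sqrt IZ-\delta^2I/2)$ has mean one. Put $X=\psi-1\{|Z|>z\}$. Efficiency gives $EX=0$ and $EX\Lambda_\delta\ge0$ for all $\delta$. Hence $E\,X\{\frac12(\Lambda_\delta+\Lambda_{-\delta})-1\}\ge0$. Integrating against $\delta^{-1-a}\,d\delta$ over $\delta>0$, with $0<a<2$, we obtain
\begin{equation}\label{e:weight}
E\big\{XI^{a/2}g_a(Z)\big\}\ge0,\qquad g_a(v)=\int_0^\infty\frac{\cosh(uv)e^{-u^2/2}-1}{u^{1+a}}\,du .
\end{equation}
Fubini's theorem applies because $Z$ and $I$ are independent, $EI^{a/2}<\infty$, and
\[
E|\cosh(uZ)e^{-u^2/2}-1|\le\min\{2,(\cosh u^2-1)^{1/2}\}.
\]

The value $g_a(z)$ is continuous in $a$. It tends to $-\infty$ as $a\to0$, because the numerator tends to $-1$ at infinity. It tends to $+\infty$ as $a\to2$, because the numerator is $(z^2-1)u^2/2+O(u^4)$ near zero. Choose $a$ with $g_a(z)=0$. Since $g_a(v)$ is strictly increasing in $|v|$, $g_a(Z)$ has the sign of $|Z|-z$. As $0\le\psi\le1$, the integrand in \eqref{e:weight} is then nonpositive, so $X=0$ almost surely. Thus $E_{n,0}|\psi_n-\psi_n^*|\to0$.

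By Propositions \ref{p:exact} and \ref{p:eff}, the block test with flat windows and $m=\lfloor\sqrt n\rfloor$ is also efficient at the unit root. Its difference from $\psi_n$ therefore tends to zero in probability under $P_{n,0}$, and by contiguity under $P_n'$. Assumption \ref{a:coint}(b) also carries over to $P_n'$ by contiguity. Applying Proposition \ref{p:eff} under $P_n'$, with its own matrix $\bK$, gives
\[
E_n'\psi_n=E_n'\,\Pi\big((\beta_n-\beta_0)^2\|x\|_\bK^2\big)+o(1).
\]
By contiguity and Assumption \ref{a:coint}(a), $n^{-2}\|x\|_\bK^2$ is bounded above and away from zero in $P_n'$-probability. The result follows because $\Pi$ is continuous and strictly increasing, with $\Pi(0)=\alpha$.
\end{proof}

\end{document}
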